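\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\title[The Kurosh problem for subalgebras with few generators]{On the Kurosh problem for subalgebras with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16N40, 16P90, 68R15}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{quest}{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Suf}{Suf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Bell and Young constructed, over every field, infinite-dimensional finitely generated nil algebras whose growth lies below any prescribed superpolynomial function. We obtain polynomial growth together with the much stronger nilpotence condition of Golod's theorem. For every field, every $d\ge 3$, and every $\alpha(n)$ increasing to infinity, we construct an infinite-dimensional $d$-generated algebra in which any $d-1$ elements generate a nilpotent subalgebra, and whose growth is $O(\alpha(n)n^3)$ and is at most $\alpha(n)n^2$ for infinitely many $n$. The last estimate is optimal. Indeed, we prove that a finitely generated algebra in which any two elements generate a nilpotent subalgebra is nilpotent whenever its growth is at most quadratic along a subsequence.
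\end{abstract}
\maketitle

\section{Introduction}
Kurosh asked whether a finitely generated algebraic algebra must be finite-dimensional. Golod \cite{Go1} showed that the answer is negative, even for nil algebras. In its full strength, Golod's theorem \cite{Go2} says considerably more: over any field and for each $d\ge 2$, there is an infinite-dimensional algebra on $d$ generators in which every subalgebra generated by $d-1$ elements is nilpotent. For $d=2$ the condition is just that the algebra be nil.

Golod's algebras have exponential growth, and much effort has gone into finding smaller nil algebras. Over countable fields, Lenagan and Smoktunowicz \cite{LS} found one of Gelfand-Kirillov dimension at most $20$, and with Young \cite{LSY} they lowered the bound to $3$. Over a general field, Bell and Young \cite[Theorem 1.1]{BY} constructed infinite-dimensional finitely generated graded nil algebras with $\dim B(n)\le n^{\alpha(n)}$ for large $n$, where $\alpha$ is any function increasing to infinity. Nil algebras of prescribed growth were then studied in \cite{GZ, Gr}. Very recently, Zheng \cite{Zh} and Gubarev \cite{Gu} have produced nil algebras of Gelfand-Kirillov dimension two over every field.

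All of these results concern subalgebras with one generator. Our first theorem shows that the whole of Golod's theorem holds with polynomial growth, and with an exponent that does not depend on $d$.

\begin{thm}\label{thm: main1}
Let $K$ be a field, let $d\ge 3$, and let $\alpha:[0,\infty)\to[0,\infty)$ be a weakly increasing unbounded function. Then there is an infinite-dimensional connected graded $K$-algebra
$$B=\bigoplus_{n\ge 0}B(n),$$
generated by $d$ elements of degree one, such that:
\begin{enumerate}
\item any $d-1$ elements of $B_+=\bigoplus_{n\ge1}B(n)$ generate a nilpotent subalgebra;
\item $\dim B(n)\le \alpha(n)n^2$ for all sufficiently large $n$;
\item $\dim B(0)+\cdots+\dim B(n)\le \alpha(n)n^2$ for infinitely many $n$.
\end{enumerate}
\end{thm}

The elements in (1) need not be homogeneous. Taking $\alpha(n)=\log(n+1)$, we get an algebra of Gelfand-Kirillov dimension at most three.

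Our second theorem goes in the opposite direction. Bell and Young asked whether there is an infinite-dimensional finitely generated algebraic algebra of quadratic growth, and expressed the belief that there is none \cite[Question 3]{BY}. We prove the analogous statement in which every pair of elements is assumed to generate a nilpotent algebra. No grading is needed, and the field is arbitrary.

\begin{thm}\label{thm: main2}
Let $R$ be a finitely generated algebra over a field, with growth function $\gamma_R$. Suppose that any two elements of $R$ generate a nilpotent subalgebra. If
$$\liminf_{n\to\infty}\frac{\gamma_R(n)}{n^2}<\infty,$$
then $R$ is nilpotent.
\end{thm}

Thus estimate (3) of Theorem \ref{thm: main1} is best possible for every field and every $d\ge 3$: it can be achieved with any unbounded $\alpha$, and with no bounded one. We do not know whether the exponent in (2) is best possible, and we do not settle the original question of Bell and Young.

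To prove Theorem \ref{thm: main1} we describe the dual of the algebra, using standard polynomials evaluated at products of long powers. This framework is also that of Gubarev \cite[Section 4]{Gu}, who derives the nil property from identities of matrix algebras. For several generators a different mechanism is required, since property (1) cannot hold in all matrix rings over an algebra of subexponential growth (Proposition \ref{prop: matrix}). We interrupt a power of one element at a variable place, insert a short word, and resume at a variable place in a power of a second element. There are more ways of doing this than $d-1$ generators can distinguish. The two elements are enlarged in turn, so that only one of the two choices of place is expensive at any given scale.

The proof of Theorem \ref{thm: main2} uses lexicographically extremal nonzero words, a technique familiar from the independence theorem of Ufnarovskii \cite{Uf}; see also \cite{BBL}. It also uses the fact that words of linear complexity have finite rank \cite{Fe, DDMP}. We combine these with a device that encodes boundedly many words in two elements.

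The paper is organized as follows. Section 2 contains background on growth and on words. In Section 3 we define a family of algebras and estimate their growth, and in Section 4 we prove Theorem \ref{thm: main1}. Theorem \ref{thm: main2} is proved in Section 5, and Section 6 contains some remarks and questions.

\section{Growth of algebras and words}
Algebras are associative, and subalgebras are not required to contain an identity. If $R$ is a $K$-algebra with a fixed finite generating set, its \emph{growth function} $\gamma_R(n)$ is the dimension of the subspace of the unital hull $K\oplus R$ spanned by the words of length at most $n$ in the generators. The \emph{Gelfand-Kirillov dimension} of $R$ is $\limsup \log\gamma_R(n)/\log n$. We refer to \cite{KL} for these notions.

We write $|v|$ for the length of a word $v$. A \emph{factor} of a word is a block of consecutive letters. A word has \emph{period} $p\ge1$ if any two of its letters at distance $p$ agree. For an infinite word $\xi=\xi_0\xi_1\cdots$ over a finite alphabet, we put $\xi[i,j)=\xi_i\cdots\xi_{j-1}$ and let $p_\xi(n)$ be the number of factors of length $n$. A factor $v$ is \emph{right special} if $vx$ is a factor for at least two letters $x$. The word $\xi$ is \emph{uniformly recurrent} if each of its factors occurs in every sufficiently long factor. We need three standard facts (see \cite{Lo, BBL}).
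\begin{enumerate}
\item[(W1)] A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\item[(W2)] An infinite word that is not eventually periodic has right special factors of every length.
\item[(W3)] For every infinite word $\xi$ there is a uniformly recurrent infinite word all of whose factors are factors of $\xi$.
\end{enumerate}

We also need a linear version of the notion of a factor. Let $A=K\{x_1,\ldots,x_d\}$ be the free algebra, let $A(n)$ be its component of degree $n$, and let $A_+=\bigoplus_{n\ge1}A(n)$. We give $A$ the bilinear form for which the words are orthonormal. For words $a,b$ and $w\in A$ we put
$$a^{-1}wb^{-1}=\sum_{v}\langle w,avb\rangle v,$$
where $v$ runs over all words; we omit $a$ or $b$ when it is empty. Thus $\langle a^{-1}wb^{-1},f\rangle=\langle w,afb\rangle$ for all $f\in A$. If $w$ is homogeneous, we call the positions $|a|+1,\ldots,\deg w-|b|$ the \emph{window} of $a^{-1}wb^{-1}$. For homogeneous $w,w',w''$ and words $a,a',b,b'$ we have
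\begin{equation}\label{eq: inside}
a^{-1}(w'ww'')b^{-1}=(a^{-1}w')\,w\,(w''b^{-1})
\end{equation}
when $|a|\le\deg w'$ and $|b|\le \deg w''$, and
\begin{equation}\label{eq: outside}
(a'a)^{-1}(w'ww'')(bb')^{-1}=\langle w',a'\rangle\langle w'',b'\rangle\, a^{-1}wb^{-1}
\end{equation}
when $|a'|=\deg w'$ and $|b'|=\deg w''$.

Let $w$ be nonzero and homogeneous of degree $N$. For $0\le j\le N$, let $\rk_j(w)$ be the rank of the matrix $(\langle w,ab\rangle)$ indexed by the words $a$ of length $j$ and $b$ of length $N-j$. We set
$$\rk(w)=\max_j\rk_j(w),\qquad \Lambda(w)=\sum_{j=1}^{N}\rk_j(w).$$
Let $\Pre(w)$ be the span of all the elements $wb^{-1}$, let $\Suf(w)$ be the span of all the elements $a^{-1}w$, and let $W_n(w)$ be the span of the elements $a^{-1}wb^{-1}$ with $|a|+|b|=N-n$.

\begin{lem}\label{lem: rank}
Let $w$ and $w'$ be nonzero homogeneous elements of $A$. Then:
\begin{enumerate}
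\item $\dim\Pre(w)=\dim\Suf(w)=\Lambda(w)+1$;
\item $\Lambda(ww')=\Lambda(w)+\Lambda(w')$ and $\rk(ww')=\max(\rk(w),\rk(w'))$;
\item $\Pre(w)\subseteq\Pre(ww')$ and $\Suf(w')\subseteq\Suf(ww')$;
\item $\dim W_n(w)\le \deg(w)\rk(w)^2$ for $n\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
The homogeneous components of $\Pre(w)$ and $\Suf(w)$ are the column and row spaces of the matrices above, and $\rk_0(w)=1$. This gives (1). Each matrix attached to $ww'$ is the Kronecker product of a matrix attached to one of the two elements with the coefficient vector of the other, which gives (2). Part (3) follows from Equation (\ref{eq: outside}).

For (4), there are at most $\deg w$ choices for the pair $(|a|,|b|)$. Fix one. Choose at most $\rk(w)$ words $a_s$ such that the $a_s^{-1}w$ span all the $a^{-1}w$, and at most $\rk(w)$ words $b_t$ such that the $wb_t^{-1}$ span all the $wb^{-1}$. Since the operations on the left and on the right commute, the elements $a_s^{-1}wb_t^{-1}$ span all the $a^{-1}wb^{-1}$.
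\end{proof}

\section{Combinatorial results}
In this section we attach an algebra to each increasing sequence of positive integers and bound its growth.

\begin{notn}\label{notn: 1}
The following notation is in force in Sections 3 and 4:
\begin{enumerate}
\item $K$ is a field, $d\ge3$, and $A=K\{x_1,\ldots,x_d\}$;
\item $m$ is a positive integer such that $d^{m-1}>16m(d-1)^m$;
\item $U$ is the set of the $d^{m-1}$ words of length $m$ that begin with $x_3$, and $u_0=x_3^m$;
\item $M_1<M_2<\cdots$ are positive integers.
\end{enumerate}
\end{notn}

We shall define nonzero homogeneous elements $z_0,z_1,\ldots$ of degrees $N_0,N_1,\ldots$, together with sets $\mathcal C_i$ of pairs $(\ell,r)$ of homogeneous elements, satisfying these conditions:
\begin{enumerate}
\item[(a)] $(1,z_i)\in\mathcal C_i$, and every $(\ell,r)\in\mathcal C_i$ has $\ell r=z_i$ and $r\in x_1A\cup x_2A$;
\item[(b)] distinct pairs in $\mathcal C_i$ have first entries of distinct degrees;
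\item[(c)] $\Lambda(z_i)<2|\mathcal C_i|$.
\end{enumerate}
Note that (a) and (b) give $|\mathcal C_i|\le N_i$. We call the first entries of these pairs the \emph{heads} of $z_i$, and the second entries its \emph{tails}. A \emph{junction from $z_j$ to $z_k$} is a product $\ell ur$ in which $\ell$ is a head of $z_j$, $u\in U$, and $r$ is a tail of $z_k$. We index junctions by the triples $(\ell,u,r)$, so there are $d^{m-1}|\mathcal C_j||\mathcal C_k|$ of them. In general they do not all have the same degree.

We start with $z_0=x_1$, $z_1=x_2$, $\mathcal C_0=\{(1,x_1)\}$, and $\mathcal C_1=\{(1,x_2)\}$. Let $i\ge1$, and suppose that the definitions have been made up to index $i$. Let $J_1,\ldots,J_{q_i}$ be the junctions from $z_{i-1}$ to $z_i$, and put
\begin{equation}\label{eq: P}
Y_j=z_{i-1}^{M_i}\,J_j\,z_i^{M_i}\,u_0z_{i-1},\qquad
P_i=\sum_{\sigma\in {\rm Sym}(q_i)}\sgn(\sigma)\,Y_{\sigma(1)}\cdots Y_{\sigma(q_i)}.
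\end{equation}
The element $P_i$ is homogeneous, because each $Y_j$ occurs exactly once in each term. We define
\begin{equation}\label{eq: z}
e_i=\Lambda\bigl(P_iz_{i-1}^{M_i}\bigr)+1,\qquad z_{i+1}=z_{i-1}^{e_i}\,P_i\,z_{i-1}^{M_i},
\end{equation}
and
\begin{equation}\label{eq: C}
\mathcal C_{i+1}=\Bigl\{\bigl(z_{i-1}^{t}\ell,\ r\,z_{i-1}^{e_i-1-t}P_iz_{i-1}^{M_i}\bigr)\ :\ 0\le t<e_i,\ (\ell,r)\in\mathcal C_{i-1}\Bigr\}.
\end{equation}
The next lemma shows that the recursion can be continued.

\begin{lem}
The element $P_i$ is nonzero, and $z_{i+1}$ and $\mathcal C_{i+1}$ satisfy {\rm (a)--(c)}.
\end{lem}
\begin{proof}
For a nonzero homogeneous element $w$, let $\overline w$ be the lexicographically largest word occurring in $w$. Then $\overline{ww'}=\overline w\,\overline{w'}$. Write $y=\overline{z_{i-1}}$, $z=\overline{z_i}$, and $M=M_i$. If $J_j=\ell ur$, then
$$\overline{Y_j}=y^M\,\overline\ell\,u\,\overline r\,z^Mu_0y.$$
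Suppose that, of the words belonging to two triples $(\ell,u,r)$ and $(\ell',u',r')$, one is a prefix of the other. We claim that the triples are equal.

Both $\overline\ell$ and $\overline{\ell'}$ are prefixes of $y$. If $\deg\ell<\deg\ell'$, then $\overline\ell x_3$ is a prefix of $y$, contrary to (a). By symmetry and (b) we get $\ell=\ell'$, and hence $u=u'$. If $\deg r<\deg r'$, then $\overline rz^Mx_3$ is a prefix of $\overline{r'}z^M$. The latter word has period $|z|$, so $z$ begins with $x_3$, again contrary to (a). Thus $r=r'$, proving the claim.

It follows that the $q_i!$ products in Equation (\ref{eq: P}) have distinct largest words, and so $P_i\ne0$. Conditions (a) and (b) are inherited from $\mathcal C_{i-1}$. Finally, Lemma \ref{lem: rank} gives
$$\Lambda(z_{i+1})=e_i\Lambda(z_{i-1})+e_i-1\le e_i(2|\mathcal C_{i-1}|-1)+e_i-1<2|\mathcal C_{i+1}|,$$
which is (c).
\end{proof}

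Observe that $N_0=N_1<N_2<\cdots$, and that $z_j$ and $\mathcal C_j$ for $j\le i$ depend only on $M_1,\ldots,M_{i-1}$.

\begin{defn}
Let $i\ge 1$. An \emph{admissible product of level $i$} is a product
\begin{equation}\label{eq: adm}
\Pi=w_0^{t_0}\,H_1\,w_1^{t_1}\,H_2\cdots H_s\,w_s^{t_s}\qquad(s\ge0),
\end{equation}
where the $w_j$ alternate between $z_{i-1}$ and $z_i$, starting with either, each $t_j\ge M_i$, and $H_j$ is a junction from $w_{j-1}$ to $w_j$.
\end{defn}

\begin{lem}\label{lem: nested}
Every admissible product of level $i+1$ is a linear combination of admissible products of level $i$.
\end{lem}
\begin{proof}
Consider a power of $z_{i+1}$ in such a product, together with the tail of $z_{i+1}$ that precedes it and the head that follows it. By Equations (\ref{eq: z}) and (\ref{eq: C}), this part of the product has the form
$$r\,z_{i-1}^{k_0}\,P_i\,z_{i-1}^{k_1}\,P_i\cdots P_i\,z_{i-1}^{k_h}\,\ell,$$
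where $r$ is a tail of $z_{i-1}$, $\ell$ is a head of $z_{i-1}$, and $k_h\ge M_i$. (At an end of the product, $r$ or $\ell$ is absent.) Expand each $P_i$ using Equation (\ref{eq: P}), and note that $u_0z_{i-1}$ is a junction from $z_i$ to $z_{i-1}$. We obtain a linear combination of elements $r\Pi\ell$, where $\Pi$ is admissible of level $i$ and begins and ends with a power of $z_{i-1}$. The neighboring powers in the original product are powers of $z_i$ with exponents at least $M_{i+1}>M_i$, and $r$ and $\ell$ complete junctions between these powers and $\Pi$.
\end{proof}

Let $I_i$ be the set of $f\in A$ such that $\langle\Pi,afb\rangle=0$ for all words $a,b$ and all admissible products $\Pi$ of level $i$. This is a homogeneous two-sided ideal, and its component of degree $n$ is the orthogonal complement in $A(n)$ of $\sum_\Pi W_n(\Pi)$. By Lemma \ref{lem: nested} we have $I_1\subseteq I_2\subseteq\cdots$. We define
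\begin{equation}\label{eq: B}
I=\bigcup_{i\ge1}I_i,\qquad B=A/I.
\end{equation}

\begin{prop}\label{prop: est}
We have $B(n)\ne0$ for every $n$. Moreover, for each $i\ge1$ there is a number $F_i$, which does not depend on $M_i,M_{i+1},\ldots$, such that
$$\dim B(n)\le F_iM_i\,n\qquad\text{for }M_i\le n\le M_{i+1}.$$
\end{prop}
\begin{proof}
Since $A(n)$ is finite-dimensional, $I\cap A(n)=I_j\cap A(n)$ for some $j$. For large $t$ the product $z_j^t$ is admissible of level $j$ and $W_n(z_j^t)\neq0$. Hence $B(n)\ne0$.

By Lemma \ref{lem: rank}(2) and the subadditivity of matrix rank,
$$\rk(P_i)\le q_i!\max(\rk(z_{i-1}),\rk(z_i)).$$
Also $\deg Y_j\le(5N_i+2m)M_i$. As $\Lambda(w)\le\deg(w)\rk(w)$, Equation (\ref{eq: z}) shows that there is a number $E_i$, independent of $M_i,M_{i+1},\ldots$, with
$$\rk(z_i),\ \rk(z_{i+1}),\ N_i\le E_i\qquad\text{and}\qquad N_{i+1}\le E_iM_i.$$

Let $M_i\le n\le M_{i+1}$. For each junction $H$ from $w$ to $w'$, where $\{w,w'\}=\{z_i,z_{i+1}\}$, put
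$$X_H=w^{\lceil n/\deg w\rceil+1}\,H\,(w')^{\lceil n/\deg w'\rceil+1}.$$
The number of these junctions is at most $2d^mN_iN_{i+1}\le 2d^mE_i^2M_i$. We have $\rk(X_H)\le E_i$ and
$$\deg X_H\le 2n+6N_{i+1}+m\le(2+6E_i+m)n.$$

Let $\Pi$ be admissible of level $i+1$. Each power displayed in Equation (\ref{eq: adm}) has degree at least $M_{i+1}\ge n$, so a window of length $n$ meets at most one of the displayed junctions. The factors $w_j$ and $H_j$ that it meets therefore occur consecutively in some $X_H$. Applying Equation (\ref{eq: outside}) to $\Pi$ and to $X_H$, we see that $W_n(\Pi)\subseteq\sum_HW_n(X_H)$. Lemma \ref{lem: rank}(4) now gives
$$\dim B(n)\le\sum_H\dim W_n(X_H)\le 2d^mE_i^4(2+6E_i+m)\,M_i\,n,$$
as required.
\end{proof}

\section{Construction}
We now show that $B$ has Golod's property, and then choose the integers $M_i$. The essential point is the following count.

\begin{lem}\label{lem: key}
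Let $S$ be the subalgebra of $A_+$ generated by elements $f_1,\ldots,f_{d-1}$ of degree at most $D$, and let
$$T=\{w\in A\ :\ \langle awb,s\rangle=0\text{ for all words }a,b\text{ and all }s\in S\}.$$
Then $T$ is an ideal of $A$, and $z_{i+1}\in T$ whenever $N_{i-1}\ge D$.
\end{lem}
\begin{proof}
It is clear that $T$ is an ideal. Let $\mathbf j=(j_1,\ldots,j_t)$ be a sequence in $\{1,\ldots,d-1\}$ with $1\le t\le m$; there are at most $m(d-1)^m$ such sequences. For words $p,p'$ and $u\in U$, put
$$\theta_{\mathbf j}(p,u,p')=\sum\langle f_{j_1},v_1\rangle\cdots\langle f_{j_t},v_t\rangle,$$
where the sum is over the factorizations $pup'=v_1\cdots v_t$ into nonempty words with $|v_1|>|p|$ and $|v_t|>|p'|$. This scalar is zero if $|p|\ge D$ or $|p'|\ge D$. Define a linear map $\Theta_{\mathbf j}:A\otimes KU\otimes A\to A\otimes A$ by
$$\Theta_{\mathbf j}(v\otimes u\otimes v')=\sum_{p,p'}\theta_{\mathbf j}(p,u,p')\;vp^{-1}\otimes (p')^{-1}v'.$$

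We record two properties of these maps. First, if $v$ and $v'$ are homogeneous of degree at least $D$ and $a,b$ are words, then
\begin{equation}\label{eq: local}
\Theta_{\mathbf j}(av\otimes u\otimes v'b)=(a\otimes1)\,\Theta_{\mathbf j}(v\otimes u\otimes v')\,(1\otimes b),
\end{equation}
because only words $p,p'$ of length less than $D$ contribute. Second, with the product form on $A\otimes A$,
\begin{multline}\label{eq: split}
\langle vuv',f_{k_1}\cdots f_{k_h}\rangle\\
=\sum_{\substack{1\le s\le s'\le h\\ s'-s<m}}\bigl\langle\Theta_{(k_s,\ldots,k_{s'})}(v\otimes u\otimes v'),\ f_{k_1}\cdots f_{k_{s-1}}\otimes f_{k_{s'+1}}\cdots f_{k_h}\bigr\rangle .
\end{multline}
It suffices to check this when $v$ and $v'$ are words. Since the $f_k$ have no constant terms, the left side is then a sum over the factorizations of $vuv'$ into $h$ nonempty words. Sort these according to the index $s$ of the word containing the first letter of $u$ and the index $s'$ of the word containing its last letter. We have $s'-s<m$, and the result is the right side.

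Now suppose that $N_{i-1}\ge D$. To the junction $J_j=\ell ur$ from $z_{i-1}$ to $z_i$ we attach the tensor
$$\eta_j=z_{i-1}\ell\otimes u\otimes rz_i.$$
By Lemma \ref{lem: rank}(3), every $\Theta_{\mathbf j}(\eta_j)$ lies in the single space $\Pre(z_{i-1}^2)\otimes\Suf(z_i^2)$. By condition (c), the dimension of this space is
$$(2\Lambda(z_{i-1})+1)(2\Lambda(z_i)+1)\le16|\mathcal C_{i-1}||\mathcal C_i|.$$
The requirement that $\Theta_{\mathbf j}(\sum_j\lambda_j\eta_j)=0$ for all $\mathbf j$ is thus a system of at most
$$16m(d-1)^m|\mathcal C_{i-1}||\mathcal C_i|$$
homogeneous linear equations in $q_i=d^{m-1}|\mathcal C_{i-1}||\mathcal C_i|$ unknowns. By the choice of $m$, it has a nonzero solution $(\lambda_j)$.

Equations (\ref{eq: local}) and (\ref{eq: split}) show that $\sum_j\lambda_jz_{i-1}J_jz_i\in T$, and hence that $\sum_j\lambda_jY_j\in T$. So the images of $Y_1,\ldots,Y_{q_i}$ in $A/T$ are linearly dependent. The standard polynomial is multilinear and alternating, and therefore vanishes on these images. Thus $P_i\in T$, and so $z_{i+1}\in T$.
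\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Let $B$ be given by Equation (\ref{eq: B}). It is connected graded and generated by $d$ elements of degree one, and it is infinite-dimensional by Proposition \ref{prop: est}.

To prove (1), take $f_1,\ldots,f_{d-1}\in A_+$, and let $S$ and $T$ be as in Lemma \ref{lem: key}. That lemma provides an index $i$ such that both $z_{i-1}$ and $z_i$ lie in $T$. Put $h=4N_i+m$. We claim that $S^h\subseteq I_i$. Let $f\in S^h$, let $\Pi$ be admissible of level $i$, and let $a,b$ be words. We must show that $\langle a^{-1}\Pi b^{-1},f\rangle=0$.

If $\deg\Pi-|a|-|b|<h$, this holds because $f$ has no terms of degree less than $h$. Otherwise the window has length at least $h$. In Equation (\ref{eq: adm}) each $w_j$ has degree at most $N_i$ and each junction has degree at most $2N_i+m$, so the window contains a complete factor $w_j$. By Equation (\ref{eq: inside}) we have $a^{-1}\Pi b^{-1}\in Aw_jA\subseteq T$, and the claim follows. Hence the image of $S$ in $B$ is nilpotent.

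It remains to choose the $M_i$. Since $F_i$ does not depend on $M_i,M_{i+1},\ldots$, we may choose them successively so that
$$\alpha(M_i)\ge F_i\qquad\text{and}\qquad\alpha(M_{i+1})\ge d^{M_i}+F_iM_i\qquad(i\ge1).$$
If $M_i\le n\le M_{i+1}$, then Proposition \ref{prop: est} gives $\dim B(n)\le F_in^2\le\alpha(n)n^2$, which is (2). For $n=M_{i+1}$ we have
$$\sum_{j=0}^{n}\dim B(j)\le\sum_{j<M_i}d^j+\sum_{j=M_i}^{n}F_iM_i\,j\le(d^{M_i}+F_iM_i)n^2\le\alpha(n)n^2,$$
which is (3).
\end{proof}

\section{Algebras of quadratic growth}
In this section we prove Theorem \ref{thm: main2}. The argument is independent of Sections 3 and 4.

\begin{notn}\label{notn: 2}
We make the following assumptions:
\begin{enumerate}
\item $R$ is a nil algebra generated by $x_1<\cdots<x_d$, and $R$ is not nilpotent;
\item every nonzero ideal of $R$ contains a power of $R$.
\end{enumerate}
A word in the generators is called zero or nonzero according to its value in $K\oplus R$.
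\end{notn}

The left annihilator of $R$ in $R$ is an ideal containing no power of $R$, so it is zero. Hence every nonzero word can be extended on the right to nonzero words of every greater length.

\begin{defn}
A \emph{ladder of size $n$} is a sequence of pairs of words $(a_i,b_i)$, $0\le i<n$, such that $a_ib_i\ne0$ for all $i$ and $a_ib_j=0$ whenever $i<j$. We let $\tau(L)$ be the largest size of a ladder in which $|b_i|\le L$ for all $i$.
\end{defn}

No restriction is placed on the lengths of the $a_i$. Nevertheless, ladders bound the growth from below.

\begin{lem}\label{lem: tau}
We have $L\,\tau(L)\le\gamma_R(2L)$ for every $L$.
\end{lem}
\begin{proof}
Take a ladder with $|b_i|\le L$, and choose words $w_i$ of length $L$ with $a_ib_iw_i\neq0$. We show that the elements $b_iv$, with $v$ a prefix of $w_i$, are linearly independent. Given a nontrivial relation, let $i$ be the least index occurring in it, and let $v$ be the shortest prefix occurring with that index. Multiplying on the left by $a_i$ gives $a_ib_iv(\lambda+y)=0$ with $0\ne\lambda\in K$ and $y\in R$. As $y$ is nilpotent, $\lambda+y$ is invertible. Thus $a_ib_iv=0$, a contradiction.
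\end{proof}

\begin{lem}\label{lem: marker}
For infinitely many $n$ there are a word $c$ of length $4n$ and a ladder $(a_i,b_i)$ of size $n$ such that each $b_i$ is nonempty and each word $a_ib_i$ is $c$.
\end{lem}
\begin{proof}
Construct an infinite word $\omega$ by starting from the empty word and repeatedly appending the largest letter that keeps the word nonzero. Since $R$ is nil, $\omega$ is not eventually periodic.

Let $p_n$ be the least period of $\omega[n,4n)$, and suppose that $p_n<n$ for all large $n$. The words $\omega[n,4n)$ and $\omega[n+1,4n+4)$ then overlap in $3n-1\ge p_n+p_{n+1}$ letters. By (W1) the overlap has period $\gcd(p_n,p_{n+1})$. Since it contains a full period of each word, both words have this period, and so $p_n=p_{n+1}$. This makes $\omega$ eventually periodic. Hence $p_n\ge n$ for infinitely many $n$.

For such an $n$, put $c=\omega[0,4n)$. None of the words $\omega[t,4n)$ with $0\le t<n$ is a prefix of another, for otherwise $\omega[n,4n)$ would have a period less than $n$. List them in increasing lexicographic order as $b_0,\ldots,b_{n-1}$, and define $a_i$ by $c=a_ib_i$. If $i<j$, then $a_ib_j$ differs from $\omega$ at some position, and it has the larger letter at the first such position. So $a_ib_j=0$.
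\end{proof}

The word $c$ need not occur again in $\omega$. We therefore construct a second infinite word in which it occurs often. It is important that the constant $5$ below does not depend on $c$.

\begin{lem}\label{lem: word}
Let $c$ be as in Lemma \ref{lem: marker}. There are an integer $G$ and an infinite word
$$\xi=v_1c\,v_2c\,v_3c\cdots,\qquad |v_tc|\le G,$$
such that all factors of $\xi$ are nonzero and $p_\xi(L)\le5\tau(L+2G)$ for all $L>G$.
\end{lem}
\begin{proof}
The ideal generated by $c$ contains $R^N$ for some $N$. Express each word of length $N$ as a linear combination of words $vcv'$, and let $G$ bound all the lengths $|vc|$ that occur. If $y$ is a nonzero word, then $yw\ne0$ for some word $w$ of length $N$, and hence $yvc\ne0$ for some $v$ with $|vc|\le G$.

Order words first by length and then lexicographically. Recursively, let $v_t$ be the least word such that $v_1c\cdots v_{t-1}c\,v_tc\ne0$. Then $|v_tc|\le G$, and all factors of $\xi$ are nonzero.

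Let $L>G$, and consider a factor of length $L$ that starts in the block $v_tc$. It is a prefix of a word
$$y\,v_{t+1}c\cdots v_{t+h}c,$$
where $y$ is a nonempty suffix of $v_tc$ and $h\ge1$ is the least integer for which this word has length at least $L$. That length is less than $L+G$. There are two cases.

\vskip 2mm
\emph{Case I:} $y=sc$, where $s$ is a possibly empty suffix of $v_t$. The factor is determined by the tuple $(s,v_{t+1},\ldots,v_{t+h})$. By the minimality of $h$, none of the tuples that arise is a proper initial segment of another. List them in decreasing lexicographic order, comparing entries in the order just defined. For each tuple choose an occurrence in $\xi$, let $a$ be the prefix of $\xi$ preceding it, and let $b=sc\,v_{t+1}c\cdots v_{t+h}c$.

These pairs form a ladder. Indeed $ab\neq0$. If $b'$ belongs to a smaller tuple, then by looking at the first entry in which the tuples differ, we see that $ab'$ has a prefix $v_1c\cdots v_{k-1}c\,v'c$ with $v'<v_k$. This prefix is zero by the choice of $v_k$. So Case I accounts for at most $\tau(L+G)$ factors.

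\vskip 2mm
\emph{Case II:} $y$ is a proper suffix of $c$. Fix $y$. The factor is determined by the tuple $(v_{t+1},\ldots,v_{t+h})$, and again no tuple is a proper initial segment of another. Choose an occurrence of each tuple and, using the ladder of Lemma \ref{lem: marker}, form the pairs
$$\bigl(v_1c\cdots v_{t-1}c\,v_ta_i,\ \ b_i\,v_{t+1}c\cdots v_{t+h}c\bigr),\qquad 0\le i<n.$$
List all these pairs by increasing $i$, and for fixed $i$ by decreasing tuple. They form a ladder: for different values of $i$ we use $a_ib_j=0$, and for equal values we argue as in Case I. Thus there are at most $\tau(L+2G)/n$ tuples. As there are fewer than $4n$ choices of $y$, Case II accounts for at most $4\tau(L+2G)$ factors.
\end{proof}

The next lemma is a weak form of the finite rank theorems in \cite{Fe, DDMP}. We include a proof because we need a bound that depends only on $C$.

\begin{lem}\label{lem: finite rank}
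Let $C$ be a positive integer and let $k=(2C)^{C+1}$. Let $\xi$ be an infinite word with $\liminf p_\xi(L)/L<C$, and suppose that no nonempty word has all of its powers among the factors of $\xi$. Then for every $h\ge1$ there are a word $u$ of length $h$, words $w_1,\ldots,w_k$, and indices $j_1,j_2,\ldots$ such that every factor of $uw_{j_1}uw_{j_2}\cdots$ is a factor of $\xi$.
\end{lem}
\begin{proof}
By (W3) we may assume that $\xi$ is uniformly recurrent. Let $u$ be a factor of length $h$, and choose $H$ so that every factor of length $H$ contains $u$. There are infinitely many $L$ with $p_\xi(L+1)-p_\xi(L)\le C$. By the hypothesis on powers, we may choose such an $L$ so large that no factor of length $L$ has a period at most $CH$. There are then at most $C$ right special factors of length $L$, and together they have at most $2C$ extensions on the right to factors of length $L+1$.

By (W2) and uniform recurrence, there are infinitely many positions at which a right special factor of length $L$ begins. Call them $t_1<t_2<\cdots$, and call the words $\xi[t_i,t_{i+1})$ \emph{pieces}. The factor $\xi[t_i,t_i+L+1)$ determines the $i$th piece, since subsequent letters are forced until the next right special factor has been read. Thus there are at most $2C$ distinct pieces.

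Two of the positions $t_i,\ldots,t_{i+C}$ carry the same factor of length $L$. Their distance is a period of that factor, so it exceeds $CH$. Hence among any $C$ consecutive pieces, one has length greater than $H$ and contains $u$. Mark the first occurrence of $u$ in every piece that contains $u$. The word between one marked occurrence and the next is determined by a list of $C+1$ consecutive pieces, so it takes at most $k$ values.
\end{proof}

We now explain how a ladder allows two elements to do the work of many.

\begin{lem}\label{lem: two}
Let $c$ and $(a_i,b_i)$, $0\le i<n$, be as in Lemma \ref{lem: marker}. For $\nu=1,2$, let $\phi_\nu$ be a strictly increasing map from a subset $Q_\nu$ of $\{0,\ldots,n-1\}$ to $\{0,\ldots,n-1\}$, and let $e(\nu,i)$ be a word for each $i\in Q_\nu$. Put
$$f_\nu=\sum_{i\in Q_\nu}b_i\,e(\nu,i)\,a_{\phi_\nu(i)}\in R.$$
If $i_t=\phi_{\nu_t}(i_{t-1})$ for $1\le t\le h$, then
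$$a_{i_0}f_{\nu_1}\cdots f_{\nu_h}b_{i_h}=c\,e(\nu_1,i_0)\,c\,e(\nu_2,i_1)\,c\cdots c\,e(\nu_h,i_{h-1})\,c.$$
\end{lem}
\begin{proof}
Expand the left side, and consider the term in which the summand of index $j_{t-1}$ is taken from $f_{\nu_t}$. Put $j_h=i_h$. By the definition of a ladder, this term is zero unless $j_0\le i_0$ and $j_t\le\phi_{\nu_t}(j_{t-1})$ for $1\le t\le h$. Since the $\phi_\nu$ are strictly increasing, these inequalities imply that $j_t\le i_t$ for all $t$, and that if $j_t<i_t$ for one $t$ then the same holds for all later $t$. As $j_h=i_h$, only the term with $j_t=i_t$ for all $t$ can be nonzero. That term is the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Suppose that $R$ is not nilpotent. Each power of $R$ is finitely generated as an ideal, so Zorn's lemma gives an ideal that is maximal among those containing no power of $R$. The hypotheses pass to the quotient by this ideal. We may therefore adopt the assumptions of Notation \ref{notn: 2}.

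Choose an integer $C>20\liminf\gamma_R(n)/n^2$ and put $k=(2C)^{C+1}$. Apply Lemma \ref{lem: marker} with $n\ge 3k+6$, and let $\xi$ be the word given by Lemma \ref{lem: word}. By Lemma \ref{lem: tau},
$$\liminf_{L\to\infty}\frac{p_\xi(L)}{L}\le5\liminf_{L\to\infty}\frac{\tau(L)}{L}\le5\liminf_{L\to\infty}\frac{\gamma_R(2L)}{L^2}<C.$$
The factors of $\xi$ are nonzero and $R$ is nil, so Lemma \ref{lem: finite rank} applies. We obtain an infinite word $uw_{j_1}uw_{j_2}\cdots$, with $1\le j_t\le k$, all of whose factors are nonzero. We take $u$ long enough to contain $2k+4$ disjoint copies of $c$. After absorbing a prefix and a suffix of $u$ into the $w_j$, we may write
$$u=c\,s_k\,c\,s_{k-1}\cdots c\,s_0\,c\,r_0\,c\,r_1\cdots c\,r_{k+1}\,c$$
for certain words $s_i$ and $r_i$. For $1\le j\le k$, put
$$y_j=r_0\,c\,r_1\cdots c\,r_{k+1}\,c\,w_j\,c\,s_k\cdots c\,s_0,$$
and let $g_j$ be the word determined by
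$$y_j=r_0\,c\,r_1\cdots c\,r_{j+1}\,c\,g_j\,c\,s_j\cdots c\,s_0.$$
Each word $cy_{j_1}cy_{j_2}\cdots cy_{j_t}c$ is a factor of our infinite word, and so is nonzero.

Define maps $\phi_1,\phi_2$ and words $e(\nu,i)$ by the following table.
$$
\begin{array}{c|c|c|c|c}
\nu & i & \phi_\nu(i) & e(\nu,i) & \text{range}\\ \hline
1 & 3j & 3j+3 & r_j & 0\le j\le k\\
1 & 3j+1 & 3j+5 & g_j & 1\le j\le k\\
2 & 5 & 0 & s_0 & \\
2 & 3j+3 & 3j+1 & r_{j+1} & 1\le j\le k\\
2 & 3j+5 & 3j+2 & s_j & 1\le j\le k
\end{array}
$$
Thus $\phi_1$ sends $0,3,4,6,7,\ldots$ to $3,6,8,9,11,\ldots$, and $\phi_2$ sends $5,6,8,9,11,\ldots$ to $0,4,5,7,8,\ldots$. Both maps are strictly increasing. For $1\le j\le k$ they give a closed path
$$0\to3\to\cdots\to3j+3\to3j+1\to3j+5\to3j+2\to\cdots\to5\to0,$$
along which the words $e(\nu,i)$ are $r_0,\ldots,r_{j+1},g_j,s_j,\ldots,s_0$.

Let $f_1,f_2$ be the elements of Lemma \ref{lem: two}. Following the closed paths for $j_1,\ldots,j_t$ in succession, we find a product $f$ of at least $t$ factors from $\{f_1,f_2\}$ with
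$$a_0\,f\,b_0=cy_{j_1}cy_{j_2}\cdots cy_{j_t}c\ne0.$$
Since $t$ is arbitrary, the subalgebra generated by $f_1$ and $f_2$ is not nilpotent. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks and questions}
We first justify a remark made in the introduction. However large $d$ may be, property (1) of Theorem \ref{thm: main1} is lost in some matrix ring over $B_+$, even for pairs of elements.

\begin{prop}\label{prop: matrix}
Let $B$ be an infinite-dimensional connected graded algebra generated by finitely many elements of degree one. If $\dim B(n)\le2^n$ for some $n\ge1$, then some matrix algebra over $B_+$ has a two-generated subalgebra that is not nilpotent.
\end{prop}
\begin{proof}
Choose words $b_1,\ldots,b_t$ forming a basis of $B(n)$, and distinct binary strings $\epsilon_1,\ldots,\epsilon_t$ of length $n$. Form a directed graph consisting of $t$ cycles of length $n$ that meet only in a vertex $o$. Label the $i$th edge of the $j$th cycle with the $i$th letter of $b_j$, and color it with the $i$th digit of $\epsilon_j$. For $\nu=0,1$, let $X_\nu$ be the matrix whose $(p,q)$ entry is the sum of the labels of the edges of color $\nu$ from $p$ to $q$. Exactly one path from $o$ to $o$ has color sequence $\epsilon_{j_1}\cdots\epsilon_{j_h}$. The corresponding product of $X_0$ and $X_1$ therefore has $(o,o)$ entry $b_{j_1}\cdots b_{j_h}$. These entries span $B(nh)$, which is nonzero for every $h$.
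\end{proof}

Our two theorems determine how small the growth of an algebra with Golod's property can be along a subsequence. For the Gelfand-Kirillov dimension, which is an upper limit, they show only that the infimum lies between two and three.

\begin{quest}
Let $R$ be a finitely generated algebra of Gelfand-Kirillov dimension less than three in which any two elements generate a nilpotent subalgebra. Must $R$ be nilpotent?
\end{quest}

We expect that the answer is yes. The proof of Theorem \ref{thm: main2} does not extend to this range, because we have no bound for the number $G$ of Lemma \ref{lem: word} in terms of $|c|$.

Finally, the proof of Theorem \ref{thm: main2} uses the choice between $f_1$ and $f_2$ to select one closed path among many. With a single generator, different paths may cancel. We are thus left with the following case of the question of Bell and Young.

\begin{quest}
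Is there an infinite-dimensional finitely generated nil algebra of quadratic growth over an uncountable field?
\end{quest}

\end{document}
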